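\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\rtr}{\mathrm{rtr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title[A short proof of the simple relative trace formula]{A short proof of the general simple relative trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
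\subjclass[2020]{Primary 11F70; Secondary 11F72, 20G35}

\begin{abstract}
We give a short proof of the simple relative trace formula of Getz and Hahn, which concerns a reductive group $G$ and a connected subgroup of $G\times G$ that is reductive times unipotent. One argument with limits along cocharacters shows both that finitely many classes contribute and that their orbital integrals converge. It needs no Galois cohomology, integral models or categorical quotients. We also isolate a condition at the split center of $G$, implicit in the original proof, without which the orbital integrals can diverge.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a number field $F$, a connected reductive $F$-group $G$, and a connected subgroup
$$
H=H^r\times H^u\leq G\times G
$$
with $H^r$ reductive and $H^u$ unipotent. The two product decompositions may be unrelated. An element $h=(h_\ell,h_r)$ of $H$ acts on $G$ by $h\cdot g=h_\ell g h_r^{-1}$. With the central subgroups $A_G$ and $A_{G,H}$ of \S\ref{ssec-A}, put
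$$
[G]:=A_GG(F)\backslash G(\A_F),\qquad [H]:=A_{G,H}H(F)\backslash H(\A_F),
$$
and fix a quasi-character $\chi$ of $H(\A_F)$ that descends to $[H]$. A function $f\in C_c^\infty(A_G\backslash G(\A_F))$ acts on $L^2([G])$ through the right regular representation. The resulting operator $R(f)$ has kernel
$$
K_f(x,y):=\sum_{\gamma\in G(F)}f(x^{-1}\gamma y).
$$

Getz and Hahn \cite{GH} obtained a very general simple relative trace formula by integrating $\chi K_f$ over $[H]$. Our purpose is to give a simpler proof of it. Regard $\supp(f)$ as an $A_G$-invariant subset of $G(\A_F)$, and say that $\gamma\in G(F)$ \textbf{occurs} if $H(\A_F)\cdot\gamma$ meets $\supp(f)$. We will refer to the following condition, which is vacuous when $G$ is semisimple:
\begin{itemize}
\item[(C)] The set $\supp(f)\cap \bigl(H(\A_F)\cdot G(F)\bigr)$ is contained in $A_{G,H}\cdot C$ for some compact $C\subset G(\A_F)$.
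\end{itemize}

\begin{thm}\label{thm-main}
Suppose that $R(f)$ has cuspidal image and that every $\gamma\in G(F)$ that occurs is closed and elliptic. If {\rm (C)} holds, then
\begin{equation}\label{rtf}
\sum_\gamma\tau(H_\gamma)\RO^\chi_\gamma(f)=\sum_\pi\rtr\,\pi(f),
\end{equation}
where $\gamma$ runs through the relevant classes that occur and $\pi$ runs through the cuspidal automorphic representations of $A_G\backslash G(\A_F)$, up to isomorphism. The left side is a finite sum of integrals of compactly supported functions, and the right side converges absolutely.

If {\rm (C)} fails, then \eqref{rtf} remains true whenever the geometric side converges absolutely, in the sense that
\begin{equation}\label{abs}
\sum_{\text{classes $\gamma$ that occur}}\tau(H_\gamma)\RO^{|\chi|}_\gamma(|f|)<\infty.
\end{equation}
\end{thm}

\noindent The terms on the left of \eqref{rtf} are defined in \S\ref{sec-prelim} and those on the right in \S\ref{sec-spec}.

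\begin{rems}
(1) This is \cite[Theorem 1.1]{GH}, with weaker hypotheses on $\gamma$. There it is also required that the $H^r$-orbit of $\gamma$ be closed and that $H_\gamma$ be a direct product of a reductive and a unipotent group.

(2) Neither (C) nor \eqref{abs} is stated in \cite{GH}, but the theorem is false without some such proviso. In \S\ref{ssec-example} we give an example on $\GL_2$ in which all the hypotheses printed there hold and an orbital integral equals $+\infty$. The reason is that the finiteness results of \cite[\S 4]{GH} concern compact subsets of $G(\A_F)$, whereas $\supp(f)$ is compact only modulo $A_G$. Condition (C) is what is needed to apply them. Conversely, if finitely many classes occur and their orbital integrands have compact support, then (C) plainly holds.

(3) For many pairs $(G,H)$ condition (C) holds for every $f$. These include the Deligne--Kazhdan and Jacquet--Ye examples of \cite[\S 1]{GH}. For an arbitrary pair it holds if the elements that occur remain closed and elliptic in the adjoint group. See Proposition \ref{prop-center}.
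\end{rems}

Most of the work in \cite{GH} is on the geometric side; for a textbook account of the formula see \cite[Chapters 16--18]{GHbook}. In \cite{GH} one first reduces to reductive $H$ and bounds the number of geometric classes using a categorical quotient. The rational classes in a geometric class are then controlled by adelic Galois cohomology of the possibly disconnected stabilizer, which brings in integral models and the theorems of Lang, Hermite--Minkowski and Borel--Serre. A remark in \cite[\S 4.3]{GH} proposes instead to count rational points in a compact set. This does not suffice, because a class whose adelic orbit meets a compact set need not have a rational point in it.

We replace all of these steps by one observation. Reduction theory lets us assume that $\gamma$ is moved into a fixed compact set by a real point of a split torus. Discard the weight components of $\gamma$ that are strongly contracted in the process. What is left is a rational point $y$ of bounded height, and it is the limit of $\gamma$ along a cocharacter. If the orbit is closed, $\gamma$ is recovered from $y$ by a product of exponentials that depends polynomially on $\gamma$. Evaluated on rational points, this polynomial map gives the finiteness of the set of classes. Evaluated on adelic points, it gives the convergence of the orbital integrals. The argument never examines the stabilizer, and it applies to $H$ directly.

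The ingredients have precedents. Proving finiteness for closed orbits by means of Siegel sets is an idea of Borel and Harish-Chandra \cite{BHC,Borel}, and Levy \cite{Levy} studied sums over the rational points of a representation through the weights of a split torus. For reductive groups, the fact that a limit which stays in the orbit is reached by a rational unipotent element follows from \cite[Theorems 3.1 and 3.3]{BMRT}, where earlier work of Kraft--Kuttler and of Levy is credited. Lemma \ref{lem-section} is a polynomial version of this fact in characteristic zero, which we prove from scratch. Our contribution is to combine these ideas in the proof of Proposition \ref{prop-key}.

On the spectral side we streamline the known method. As in \cite{GH}, we use Selberg's device of factoring $f$ and applying the Cauchy--Schwarz inequality. Here one factorization suffices and no trace class estimate is needed. The convergence of periods, due to Ash, Ginzburg and Rallis \cite[Proposition 1]{AGR}, is proved in a few lines from the decay of cusp forms along a whole split torus (compare \cite[Theorem B]{MS}).

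Section \ref{sec-prelim} contains the definitions and the classical theorems that we quote. The two sides of \eqref{rtf} are treated in \S\ref{sec-spec} and \S\ref{sec-geo}. Section \ref{sec-center} discusses (C) and is not used in the proof of Theorem \ref{thm-main}. We do not revisit the application to a relative Weyl law in \cite[\S 5]{GH}.

\section{Preliminaries and notation}\label{sec-prelim}

\subsection{Relative classes}

A \textbf{class} is an $H(F)$-orbit in $G(F)$. We write $H_\gamma$ for the stabilizer of $\gamma$, $Z_G$ for the center of $G$, and $\diag$ for the diagonal map $G\to G\times G$. The superscripts $\circ$ and $+$ indicate neutral components in the Zariski and real topologies.

\begin{defn}
We call $\gamma\in G(F)$
\begin{itemize}
\item \textbf{closed} if its $H$-orbit is Zariski closed;
\item \textbf{elliptic} if $H_\gamma^\circ/(H_\gamma^\circ\cap\diag(Z_G))$ has no nontrivial $F$-rational character, or equivalently if its maximal reductive quotient has anisotropic center;
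\item \textbf{relevant} if $\chi$ is trivial on $H_\gamma(\A_F)$.
\end{itemize}
\end{defn}

\noindent The passage to $H_\gamma^\circ$ is left implicit in \cite{GH}. It is needed for the volume $\tau(H_\gamma)$ below to be finite, as the split group $\mathrm{O}_2$ shows.

Restriction of scalars preserves rational and adelic points, cuspidality, and the three properties above. \emph{We therefore assume from now on that $F=\QQ$}, and write $\A=\A_\QQ$. ``Bounded'' will mean relatively compact.

\subsection{Central subgroups}\label{ssec-A}

Let $A_G=S(\RR)^+$, where $S$ is the maximal split torus of $Z_G$, and put
$$
A_{G,H}:=H(\RR)\cap(A_G\times A_G),\qquad A:=H(\RR)\cap\diag(A_G).
$$
These groups are $Z(\RR)^+$ for $Z$ the maximal split torus of $H\cap(Z_G\times Z_G)$ and of $H\cap\diag(Z_G)$, respectively. For $\gamma\in G(\QQ)$ we have $A_{G,H}\cap H_\gamma(\A)=A$. The group $A_{G,H}H_\gamma(\A)$ is closed, being the preimage of the closed set $A_{G,H}\cdot\gamma$ under the orbit map.

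\subsection{Four classical theorems}

Fix a maximal split torus $T$ of $H^r$. Then $A_{G,H}\leq T(\RR)^+$.

\begin{thm}[Reduction theory]\label{thm-red}
There is a compact $\Omega\subset H(\A)$ such that $H(\A)=H(\QQ)\,T(\RR)^+\,\Omega$.
\end{thm}

\noindent Indeed, by \cite{GoRed} or \cite[\S I.2.1]{MW}, $H^r(\A)$ is covered by the $H^r(\QQ)$-translates of a Siegel set $\omega T_tK$. Here $K$ is compact, $\omega$ is a compact set of adelic points of a minimal parabolic subgroup containing $T$, and $T_t\subset T(\RR)^+$ is the set where all simple roots exceed some $t>0$. The union of the sets $a^{-1}\omega a$, $a\in T_t$, is bounded, which gives the assertion for $H^r$. It extends to $H$ because $H^u(\QQ)\backslash H^u(\A)$ is compact and $H^u$ commutes with $H^r$.

\begin{thm}[Finiteness of volume]\label{thm-vol}
Let $L$ be a linear algebraic $\QQ$-group and $Z$ a central split torus such that $L^\circ/Z$ has no nontrivial rational character. Then $L(\A)$ is unimodular and $Z(\RR)^+L(\QQ)\backslash L(\A)$ has finite volume. Consequently, a continuous homomorphism $L(\A)\to\RR^n$ that vanishes on $Z(\RR)^+L(\QQ)$ is zero.
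\end{thm}

\noindent For $Z=1$ see \cite[\S 5]{Borel} or \cite[Theorem 5.5]{PR}. In general one applies this case to $L/Z$, using Hilbert's Theorem 90 and the compactness of $Z(\RR)^+Z(\QQ)\backslash Z(\A)$. The last assertion holds because no nonzero translation preserves a nonzero finite measure on $\RR^n$.

\begin{thm}[Decay of cusp forms]\label{thm-decay}
Let $T_G$ be a maximal split torus of $G$ and $|\cdot|$ a norm on the real vector space $T_G(\RR)^+/A_G$. For $f\in C_c^\infty(A_G\backslash G(\A))$, compact $\Omega\subset G(\A)$ and $N>0$, one has
$$
|R(f)\varphi(ac)|\ll_{f,\Omega,N}e^{-N|a|}\,\|\varphi\|
$$
for all $\varphi\in L^2_{\mathrm{cusp}}([G])$, $a\in T_G(\RR)^+$ and $c\in\Omega$.
\end{thm}

\noindent This is Godement's estimate \cite[(15)$'$]{GoCusp}; see also \cite[Chapter 9]{GHbook}. It is usually stated on a region containing the closed positive Weyl chamber, and we have applied it to each of the finitely many chambers.

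\begin{thm}[Dixmier--Malliavin \cite{DM}]\label{thm-DM}
Every $f\in C_c^\infty(A_G\backslash G(\A))$ is a finite sum of convolutions of two such functions.
\end{thm}

\noindent The result of \cite{DM} handles the real place. At the finite places one convolves with the normalized characteristic function of a small compact open subgroup.

\subsection{Haar measures and orbital integrals}\label{ssec-Haar}

Fix Haar measures on the unimodular groups $A_G\backslash G(\A)$ and $A_{G,H}\backslash H(\A)$. Let $\gamma$ be elliptic, and let $Z$ be the maximal split torus of $H\cap\diag(Z_G)$. A rational character of $H_\gamma^\circ/Z$ has finite order on $H_\gamma^\circ\cap\diag(Z_G)$, so it is trivial by ellipticity and connectedness. Thus Theorem \ref{thm-vol} applies to $H_\gamma$. The group $A\backslash H_\gamma(\A)$ is unimodular, a choice of Haar measure on it gives
$$
\tau(H_\gamma):=\mathrm{meas}\bigl(AH_\gamma(\QQ)\backslash H_\gamma(\A)\bigr)<\infty,
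$$
and $|\chi|$ is trivial on $H_\gamma(\A)$. If $\gamma$ is also relevant, its \textbf{relative orbital integral} is
$$
\RO^\chi_\gamma(f):=\int_{A_{G,H}H_\gamma(\A)\backslash H(\A)}\chi(h)f(h^{-1}\cdot\gamma)\,\dot{d}h,
$$
where $\dot{d}h$ is the quotient measure. Note that $\RO^{|\chi|}_\gamma(|f|)\in[0,\infty]$ is defined for every elliptic $\gamma$.

\section{Relative traces}\label{sec-spec}

Let $P$ be the orthogonal projection of $L^2([G])$ onto the cuspidal subspace, and $P_\pi$ the projection onto the $\pi$-isotypic part of that subspace. The cuspidal spectrum is discrete \cite{GoCusp}, so $P=\sum_\pi P_\pi$. We will see that $R(f)P_\pi$ has a continuous kernel $K_{\pi(f)}$, necessarily unique. It represents $\sum_\varphi R(f)\varphi(x)\overline{\varphi(y)}$, where $\varphi$ runs through an orthonormal basis of the image of $P_\pi$. The \textbf{relative trace} is
$$
\rtr\,\pi(f):=\int_{[H]}\chi(h)K_{\pi(f)}(h_\ell,h_r)\,dh.
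$$

\begin{thm}\label{thm-spec}
For every $f$, the function $\sum_\pi|\chi K_{\pi(f)}|$ is integrable on $[H]$. If $R(f)$ has cuspidal image, then
$$
\int_{[H]}\chi(h)K_f(h_\ell,h_r)\,dh=\sum_\pi\rtr\,\pi(f).
$$
\end{thm}

\subsection{An integrable majorant}

Put $k_{f,x}:=\overline{K_f(x,\cdot)}$. This function has compact support, locally uniformly in $x$, so $x\mapsto k_{f,x}$ is a continuous map $[G]\to L^2([G])$. For $\varphi\in L^2([G])$ and $\psi\in C_c([G])$ we have
\begin{equation}\label{kx}
R(f)\varphi(x)=\langle\varphi,k_{f,x}\rangle,\qquad R(f)^*\psi=\int_{[G]}\psi(x)k_{f,x}\,dx.
\end{equation}
Set $\rho_f(x):=\|Pk_{f,x}\|$. Theorem \ref{thm-decay} says exactly that $\rho_f(ac)\ll e^{-N|a|}$.

\begin{lem}\label{lem-major}
For any two test functions $f',f''$, the function $|\chi(h)|\rho_{f'}(h_\ell)\rho_{f''}(h_r)$ is integrable on $[H]$.
\end{lem}

\begin{proof}
Each of the two projections of $T$ lies in a maximal split torus of $G$. With norms as in Theorem \ref{thm-decay}, $|a|:=|a_\ell|+|a_r|$ is a norm on $T(\RR)^+/A_{G,H}$. Let $\Lambda$ be a lattice in a complement to $A_{G,H}$ in $T(\RR)^+$. By Theorem \ref{thm-red} there is a compact $\Omega\subset H(\A)$ such that the sets $a\Omega$, $a\in\Lambda$, cover $[H]$. Their images in $A_{G,H}\backslash H(\A)$ all have the same measure. On $a\Omega$ we have $|\chi(h)|\ll e^{N|a|}$ for some fixed $N>0$, while $\rho_{f'}(h_\ell)\rho_{f''}(h_r)\ll e^{-(N+1)|a|}$. Hence the integral is $\ll\sum_{a\in\Lambda}e^{-|a|}<\infty$.
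\end{proof}

\subsection{Proof of Theorem \ref{thm-spec}}

The adjoint of $R(f)$ is the operator attached to $g\mapsto\overline{f(g^{-1})}$. So Theorem \ref{thm-DM} lets us write $R(f)$ as a finite sum $\sum_jR(f_j')R(f_j'')^*$. Let $Q$ be an orthogonal projection commuting with $G(\A)$. Then
$$
\langle R(f)Q\psi,\psi'\rangle=\sum_j\langle QR(f_j'')^*\psi,\,QR(f_j')^*\psi'\rangle\qquad(\psi,\psi'\in C_c([G])).
$$
By \eqref{kx}, $R(f)Q$ therefore has the continuous kernel
\begin{equation}\label{kernel}
(x,y)\longmapsto\sum_j\langle Qk_{f_j'',y},\,Qk_{f_j',x}\rangle.
\end{equation}
For $Q=P_\pi$ this is $K_{\pi(f)}$, and the Cauchy--Schwarz inequality gives
$$
\sum_\pi|K_{\pi(f)}(x,y)|\leq\sum_j\rho_{f_j'}(x)\rho_{f_j''}(y).
$$
The first assertion now follows from Lemma \ref{lem-major}. If $R(f)$ has cuspidal image, then $R(f)=PR(f)=R(f)P$, so $K_f$ is given by \eqref{kernel} with $Q=P$. Hence $K_f=\sum_\pi K_{\pi(f)}$ pointwise, and we may integrate term by term. \qed

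\section{The geometric side}\label{sec-geo}

Theorem \ref{thm-main} follows from Theorem \ref{thm-spec} together with the next result.

\begin{thm}\label{thm-geo}
Suppose that every $\gamma$ that occurs is closed and elliptic.
\begin{enumerate}
\item If {\rm (C)} holds, then finitely many classes occur, and for each of them $h\mapsto f(h^{-1}\cdot\gamma)$ has compact support in $A_{G,H}H_\gamma(\A)\backslash H(\A)$. In particular \eqref{abs} holds.
\item If \eqref{abs} holds, then $\int_{[H]}\chi(h)K_f(h_\ell,h_r)\,dh$ equals the left side of \eqref{rtf}.
\end{enumerate}
\end{thm}

The main step concerns an arbitrary finite-dimensional representation $V$ of $H$ over $\QQ$. A vector is again called closed if its orbit is Zariski closed.

\begin{prop}\label{prop-key}
Let $C\subset V(\A)$ be compact.
\begin{enumerate}
\item The closed $\gamma\in V(\QQ)$ for which $H(\A)\gamma$ meets $C$ form finitely many $H(\QQ)$-orbits.
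\item For each closed $\gamma\in V(\QQ)$, the set $\{h\in H(\A):h^{-1}\gamma\in C\}$ has bounded image in $H_\gamma(\A)\backslash H(\A)$.
\end{enumerate}
\end{prop}

\subsection{Limits along a cocharacter}

A cocharacter $\lambda$ of $T$ grades $V$ and $\hh:=\mathrm{Lie}\,H$, with $\lambda(t)$ acting by $t^k$ on $V_k$ and on $\hh_k$. We have $\hh_jV_k\subset V_{j+k}$. Write $V_{\geq k}=\bigoplus_{j\geq k}V_j$.

\begin{lem}\label{lem-section}
Let $y\in V_0(\QQ)$ and let $O$ be its $H$-orbit. There is a morphism of $\QQ$-varieties $s:y+V_{\geq1}\lto H$ such that
$$
x=s(x)\,y
$$
for every point $x$ of $O\cap(y+V_{\geq1})$ over any field containing $\QQ$.
\end{lem}

\begin{proof}
Let $k\geq1$. Elements of $\hh_k$ raise weights in every representation of $H$. They are therefore nilpotent, and $\exp:\hh_k\to H$ is a morphism over $\QQ$. Choose a $\QQ$-linear map $\sigma_k:V_k\to\hh_k$ with $\sigma_k(w)y=w$ for all $w\in\hh_ky$.

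Suppose that $x\in O\cap(y+V_{\geq k})$, and let $w$ be its component in $V_k$. The curve
$$
\lambda(t)x=y+t^kw+(\text{higher powers of }t)
$$
lies in $O$. If a polynomial $p$ vanishes on $O$, the coefficient of $t^k$ in $p(\lambda(t)x)$ shows that $dp_y(w)=0$. So $w$ lies in the tangent space to $O$ at $y$, which in characteristic zero is $\hh y$. Comparing weights gives $w\in\hh_ky$. Hence
\begin{equation}\label{step}
\exp(-\sigma_k(w))\,x\in O\cap(y+V_{\geq k+1}).
\end{equation}

Now let $x\in y+V_{\geq1}$ be arbitrary. Put $x^{(1)}=x$ and $x^{(k+1)}=\exp(-Y_k)x^{(k)}$, where $Y_k$ is the image under $\sigma_k$ of the $V_k$-component of $x^{(k)}$. Each $Y_k$ is a polynomial function of $x$. Choose $m$ with $V_{\geq m+1}=0$ and set $s(x):=\exp(Y_1)\cdots\exp(Y_m)$, so that $x=s(x)x^{(m+1)}$. If $x\in O$, then \eqref{step} and induction give $x^{(m+1)}=y$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-key}}

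Consider a sequence of closed $\gamma_n\in V(\QQ)$ and a sequence $h_n\in H(\A)$ with $h_n^{-1}\gamma_n\in C$. We claim that, after passing to a subsequence, there are $y\in V(\QQ)$ and a bounded sequence $g_n\in H(\A)$ such that
\begin{equation}\label{claim}
\gamma_n\in H(\QQ)y\qquad\text{and}\qquad h_n^{-1}\gamma_n=g_ny.
\end{equation}
This implies (1), since the $\gamma_n$ cannot then lie in pairwise distinct $H(\QQ)$-orbits. For (2), take $\gamma_n=\gamma$ and write $y=\delta\gamma$ with $\delta\in H(\QQ)$. Then $h_n\in H_\gamma(\A)(g_n\delta)^{-1}$, so $h_n$ has a subsequence that converges in $H_\gamma(\A)\backslash H(\A)$.

The claim is unchanged if $\gamma_n$ and $h_n$ are multiplied on the left by the same element of $H(\QQ)$. By Theorem \ref{thm-red} we may thus assume that $h_n=a_nc_n$ with $a_n\in T(\RR)^+$ and $c_n$ bounded. Then $a_n^{-1}\gamma_n=c_nh_n^{-1}\gamma_n$ is bounded in $V(\A)$.

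Take coordinates in a rational basis of $T$-eigenvectors, with weights $\mu_i$. Boundedness at the finite places says that the coordinates $\gamma_{n,i}$ have a common denominator. Together with boundedness at the real place, this gives
\begin{equation}\label{bounds}
1\ll|\gamma_{n,i}|\ll\mu_i(a_n)\qquad\text{whenever }\gamma_{n,i}\neq0.
\end{equation}
Pass to a subsequence along which $\{i:\gamma_{n,i}\neq0\}$ is a fixed set $I\sqcup J$, with $\mu_i(a_n)$ bounded above for $i\in I$ and $\mu_j(a_n)\to\infty$ for $j\in J$. By \eqref{bounds} the coordinates $\gamma_{n,i}$ with $i\in I$ take finitely many values, so we may assume that they do not depend on $n$. Let $y\in V(\QQ)$ have these coordinates for $i\in I$ and all other coordinates zero.

By \eqref{bounds} again, $\log\mu_i(a_n)$ is bounded for $i\in I$. Using a linear section of $(\log\mu_i)_{i\in I}$ over its image, we find a bounded sequence $b_n\in T(\RR)^+$ with $\mu_i(b_n)=\mu_i(a_n)$ for $i\in I$. After replacing $(a_n,c_n)$ by $(a_nb_n^{-1},b_nc_n)$ we have
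$$
\mu_i(a_n)=1\quad(i\in I),\qquad\mu_j(a_n)\to\infty\quad(j\in J),
$$
and $x_n:=a_n^{-1}\gamma_n$ is still bounded. The linear system
$$
\langle\mu_i,\lambda\rangle=0\quad(i\in I),\qquad\langle\mu_j,\lambda\rangle>0\quad(j\in J)
$$
has integer coefficients, and it has the real solution $\log a_n$ for large $n$. It is therefore solved by a cocharacter $\lambda$ of $T$. For the grading defined by $\lambda$,
$$
y\in V_0(\QQ),\qquad\gamma_n\in y+V_{\geq1}(\QQ),\qquad x_n\in y+V_{\geq1}(\A).
$$

Since $y=\lim_{t\to0}\lambda(t)\gamma_n$ and $\gamma_n$ is closed, $y$ and $\gamma_n$ have the same $H$-orbit. Apply Lemma \ref{lem-section} to $\gamma_n$ over $\QQ$, and to $x_n$ over each completion of $\QQ$. We obtain
$$
\gamma_n=s(\gamma_n)y,\qquad h_n^{-1}\gamma_n=c_n^{-1}x_n=c_n^{-1}s(x_n)y.
$$
Here $s(\gamma_n)\in H(\QQ)$. The sequence $c_n^{-1}s(x_n)$ is bounded because the morphism $s$ is continuous on adelic points. This proves \eqref{claim}. \qed

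\subsection{Proof of Theorem \ref{thm-geo}}

(1) Embed $G$ in some $\mathrm{SL}_d$. Then $G$ is a closed subvariety of the space $V$ of $d\times d$ matrices, on which $H$ acts linearly. Let $C$ be as in (C). If $\gamma\in G(\QQ)$ and $h^{-1}\cdot\gamma\in\supp(f)$, then $\gamma$ is closed and $(zh)^{-1}\cdot\gamma\in C$ for some $z\in A_{G,H}$. Both assertions now follow from Proposition \ref{prop-key}. They imply \eqref{abs} because each $\tau(H_\gamma)$ is finite.

(2) Split the sum defining $K_f$ into classes, unfold, and integrate in stages. With $\gamma$ running through the classes that occur,
\begin{align*}
\int_{[H]}\chi(h)&K_f(h_\ell,h_r)\,dh
=\sum_\gamma\int_{A_{G,H}H_\gamma(\QQ)\backslash H(\A)}\chi(h)f(h^{-1}\cdot\gamma)\,dh\\
&=\sum_\gamma\int_{A_{G,H}H_\gamma(\A)\backslash H(\A)}\left(\int_{AH_\gamma(\QQ)\backslash H_\gamma(\A)}\chi(uh)\,du\right)f(h^{-1}\cdot\gamma)\,\dot{d}h.
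\end{align*}
With $|\chi|$ and $|f|$ in place of $\chi$ and $f$ this computation is valid by Tonelli's theorem. Its result is the sum in \eqref{abs}, since $|\chi|$ is trivial on $H_\gamma(\A)$ by \S\ref{ssec-Haar}. That sum is finite, so Fubini's theorem justifies the computation for $\chi$ and $f$. The inner integral is $\tau(H_\gamma)\chi(h)$ if $\gamma$ is relevant and zero otherwise. \qed

\medskip

The proof of Theorem \ref{thm-main} is complete.

\section{The role of the center}\label{sec-center}

\subsection{Criteria for condition (C)}

Write $G(\A)=A_G\times G(\A)^1$, where $G(\A)^1$ is the common kernel of the absolute values of the rational characters of $G$. For $h\in H(\A)$ let $\nu(h)$ be the $A_G$-component of $h_\ell h_r^{-1}$. Then $\nu$ is a homomorphism. It induces a homomorphism
$$
\overline\nu:H(\A)\lto A_G/\nu(A_{G,H})
$$
to a real vector group, trivial on $A_{G,H}H(\QQ)$.

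\begin{prop}\label{prop-center}
Condition {\rm (C)} holds in each of the following cases.
\begin{enumerate}
\item The homomorphism $\overline\nu$ is trivial.
\item For every $\gamma$ that occurs, its image $\overline\gamma$ in $\overline G:=G/Z_G$ is closed and elliptic with respect to the image of $H$ in $\overline G\times\overline G$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal H$ be the set of $h\in H(\A)$ such that $h^{-1}\cdot\gamma\in\supp(f)$ for some $\gamma\in G(\QQ)$. Such a point $h^{-1}\cdot\gamma$ has bounded $G(\A)^1$-component, and its $A_G$-component is $\nu(h)^{-1}$. An element $z\in A_{G,H}$ acts on $G(\A)$ as multiplication by $\nu(z)$. Hence (C) holds if $\overline\nu(\mathcal H)$ is bounded. This settles case (1).

In case (2), apply Proposition \ref{prop-key} to a matrix embedding of $\overline G$ and to the image of $\supp(f)$ in $\overline G(\A)$, which is compact. It shows that $\mathcal H$ is covered by finitely many sets $H(\QQ)H_{\overline\gamma}(\A)\Omega$, where $\gamma$ occurs and $\Omega$ is compact. As in \S\ref{ssec-Haar}, Theorem \ref{thm-vol} applies to $H_{\overline\gamma}$, now with $Z(\RR)^+=A_{G,H}$. So $\overline\nu$ is trivial on $H_{\overline\gamma}(\A)$, and $\overline\nu(\mathcal H)$ is bounded.
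\end{proof}

\begin{rem}
Case (1) depends only on the pair $(G,H)$. It applies if $A_G=1$, or if $H$ contains $Z_G^\circ\times1$ or $1\times Z_G^\circ$. By Theorem \ref{thm-vol} it also applies if the maximal split central torus of $H$ lies in $Z_G\times Z_G$. This covers the diagonal subgroup, the graph of an automorphism of $G$, and the product of a unitary group with a unipotent group.
\end{rem}

\subsection{A divergent orbital integral}\label{ssec-example}

Take $G=\GL_2$, $\chi=1$ and
$$
H=\left\{\left(\begin{pmatrix}t&0\\0&1\end{pmatrix},\begin{pmatrix}1&0\\0&t^{-1}\end{pmatrix}\right)\right\}\cong\mathbb{G}_m,
$$
so that $A_{G,H}=1$. The element $t$ multiplies determinants by $t^2$, so all stabilizers are finite. All orbits then have dimension one, and hence all are closed. Thus every $\gamma\in G(\QQ)$ is elliptic, unimodular and closed in the sense of \cite{GH}.

Let $v$ be a smooth unit vector in a unitary supercuspidal representation $\sigma$ of $\mathrm{PGL}_2(\QQ_p)$. Put $f_p(g)=\langle\sigma(g)v,v\rangle$ if $|\det g|_p=1$, and $f_p(g)=0$ otherwise. Let $f=f_pf^p$, where $f^p\geq0$ is a test function away from $p$ with $f^p(1)>0$. If $U$ is the group of upper triangular unipotent matrices, then $\int_{U(\QQ_p)}f_p(xuy)\,du=0$ for all $x,y$. So $R(f)$ has cuspidal image, and $f$ satisfies the hypotheses of \cite[Theorem 1.1]{GH}.

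However, the identity matrix $I_2$ has trivial stabilizer, and
$$
\RO^{\chi}_{I_2}(f)=\int_{\A^\times}f(t^{-1}I_2)\,d^\times t=+\infty,
$$
because the integrand is continuous, nonnegative, positive at $t=1$ and invariant under $\RR_{>0}$. The right side of \eqref{rtf} is finite by Theorem \ref{thm-spec}.

\begin{thebibliography}{BMRT}

\bibitem[AGR]{AGR} A.~Ash, D.~Ginzburg and S.~Rallis, \emph{Vanishing periods of cusp forms over modular symbols}, Math. Ann. \textbf{296} (1993), 709--723.

\bibitem[BMRT]{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3643--3673; arXiv:0904.4853.

\bibitem[B]{Borel} A.~Borel, \emph{Some finiteness properties of adele groups over number fields}, Publ. Math. IH\'ES \textbf{16} (1963), 5--30.

\bibitem[BHC]{BHC} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

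\bibitem[DM]{DM} J.~Dixmier and P.~Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. (2) \textbf{102} (1978), 307--330.

\bibitem[GH]{GH} J.~R.~Getz and H.~Hahn, \emph{A general simple relative trace formula}, Pacific J. Math. \textbf{277} (2015), 99--118; arXiv:1406.5912. Our references are to the arXiv text.

\bibitem[GH2]{GHbook} J.~R.~Getz and H.~Hahn, \emph{An Introduction to Automorphic Representations, with a View toward Trace Formulae}, Graduate Texts in Mathematics 300, Springer, 2024.

\bibitem[Go1]{GoRed} R.~Godement, \emph{Domaines fondamentaux des groupes arithm\'etiques}, S\'eminaire Bourbaki 1962/63, Expos\'e 257.

\bibitem[Go2]{GoCusp} R.~Godement, \emph{The spectral decomposition of cusp-forms}, in: Algebraic Groups and Discontinuous Subgroups, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966, 225--234.

\bibitem[L]{Levy} J.~Levy, \emph{A truncated integral of the Poisson summation formula}, Canad. J. Math. \textbf{53} (2001), 122--160.

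\bibitem[MS]{MS} S.~D.~Miller and W.~Schmid, \emph{On the rapid decay of cuspidal automorphic forms}, Adv. Math. \textbf{231} (2012), 940--964; arXiv:1106.2149.

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral Decomposition and Eisenstein Series}, Cambridge Tracts in Mathematics 113, Cambridge University Press, 1995.

\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and Number Theory}, Pure and Applied Mathematics 139, Academic Press, 1994.

\end{thebibliography}

\end{document}
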